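\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Ho}{{\mathcal H}_\vartheta}
\newcommand{\lan}{{\mathcal L}}
\newcommand{\ba}{{\bf a}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Mixing and smoothness for weighted equilibrium states]{Exponential mixing and smoothness of the pressure for weighted equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng proved that weighted equilibrium states for a chain of factor maps between subshifts are unique. We show that on a mixing sofic shift, for every chain and every H\"older potential, this state is exponentially mixing, and the weighted pressure is a $C^\infty$ function of the potential and the weights, of Gevrey order two. No assumption is made on the fibres. In particular, the measure of full Hausdorff dimension on a mixing sofic self-affine sponge has exponential decay of correlations and obeys the central limit theorem. We also prove uniqueness, under weak specification, for arbitrary finite families of factor maps. Two examples mark the limits of the theory: for a chain the pressure need not be real analytic, and without the chain condition it need not be $C^\infty$.
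\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a two-sided subshift over a finite alphabet, and let $\M(X,\sigma)$ be its set of invariant Borel probability measures. (One-sided subshifts are covered by passing to the natural extension.) If $\tau$ is a factor map from $X$ onto a subshift, $h_\mu(\tau)$ denotes the entropy of $\mu\circ\tau^{-1}$. We put $h_\mu=h_\mu({\rm id})$ and
$$h_\mu(\tau|\tau')=h_\mu(\tau\vee\tau')-h_\mu(\tau'),\qquad\text{where }(\tau\vee\tau')(x)=(\tau x,\tau'x).$$

A {\it chain} on $X$ consists of subshifts $X=X_1,X_2,\ldots,X_k$ and factor maps $\pi_j:X_j\to X_{j+1}$. We append the one-point shift $X_{k+1}$, and write $\tau_j:X\to X_j$ for the composed maps, so that $\tau_1={\rm id}$. For $\ba\in\R^k$ put $b_j=a_1+\cdots+a_j$, and let $\U$ be the set of those $\ba$ for which all $b_j>0$. An {\it $\ba$-weighted equilibrium state} of $f\in C(X)$ is a measure $\mu\in\M(X,\sigma)$ maximizing
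\begin{equation}\label{e-chain}
\mu(f)+\sum_{j=1}^k a_jh_\mu(\tau_j)=\mu(f)+\sum_{j=1}^k b_jh_\mu(\tau_j|\tau_{j+1}).
\end{equation}
The maximum $P^\ba(f)$ is the {\it weighted pressure}.

For $k=1$ and H\"older potentials on a mixing subshift of finite type, the classical theory \cite{Bow75,Rue78} has three main conclusions: the equilibrium state is unique, it mixes exponentially fast, and the pressure is real analytic. Feng \cite{Fen11} established the first for all chains, with $a_1>0$ and $a_2,\ldots,a_k\ge0$, and so answered a question of Gatzouras and Peres \cite{GP96}. Our purpose is to decide what becomes of the other two.

For $0<\vartheta<1$ let $|f|_\vartheta$ be the least constant such that $|f(x)-f(y)|\le|f|_\vartheta\vartheta^n$ whenever $x_i=y_i$ for $|i|<n$. Let $\Ho$ be the Banach space of functions with $\|f\|_\vartheta=\|f\|_\infty+|f|_\vartheta<\infty$. For $\mu\in\M(X,\sigma)$ let $\beta_\mu(n)$ be the total variation distance between the joint law of $(x_i)_{i\le0}$ and $(x_i)_{i\ge n}$ and the product of their laws. The measure is {\it weak Bernoulli} if $\beta_\mu(n)\to0$. It is then isomorphic to a Bernoulli shift \cite{FO70}. Our main result is as follows.

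\begin{thm}\label{thm-1}
Let $X$ be a mixing sofic shift, and fix any chain on $X$.
\begin{itemize}
\item[(i)] For $f\in\Ho$ and $\ba\in\U$ there is a unique $\ba$-weighted equilibrium state $\mu$ of $f$, and $\beta_\mu(n)\le C\rho^n$ for some $C>0$ and $\rho<1$. H\"older functions have exponential decay of correlations and satisfy the central limit theorem (possibly with variance zero) under $\mu$.
\item[(ii)] The map $(f,\ba)\mapsto P^\ba(f)$ is $C^\infty$ on $\Ho\times\U$. Each point has a neighbourhood on which, for some $C$ and all $q\ge1$, the $q$-th derivative has norm at most $C^{q+1}(q!)^2$.
\end{itemize}
\end{thm}

Since $\mu$ is the derivative of $P^\ba$ at $f$, part (ii) also shows that $\mu$ depends smoothly on $(f,\ba)$ as a functional on $\Ho$.

Weighted equilibrium states come from the dimension theory of non-conformal maps. Let $T$ be the endomorphism of ${\mathbb T}^k$ given by $\Lambda={\rm diag}(m_1,\ldots,m_k)$, with integers $m_1\ge\cdots\ge m_k\ge2$. Let $X$ be a subshift over $\prod_j\{0,\ldots,m_j-1\}$, put $\Pi(x)=\sum_{n\ge1}\Lambda^{-n}x_n$, and let $\tau_j$ erase the first $j-1$ coordinates of each digit. Kenyon and Peres \cite{KP96} showed that
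\begin{equation}\label{e-KP}
\dim_H\eta\circ\Pi^{-1}=\sum_{j=1}^k\frac{h_\eta(\tau_j|\tau_{j+1})}{\log m_j}
\end{equation}
for ergodic $\eta$, and that the maximum of this quantity is $\dim_H\Pi(X)$. As $\Pi$ is H\"older, Theorem \ref{thm-1} with $f=0$ gives the following.

\begin{thm}\label{thm-2}
If $X$ is a mixing sofic shift, then the ergodic $T$-invariant measure of full Hausdorff dimension on $\Pi(X)$ has exponential decay of correlations and satisfies the central limit theorem, for all H\"older functions on ${\mathbb T}^k$.
\end{thm}

When the expansion rates vary, the numbers $\log m_j$ in \eqref{e-KP} are replaced by Lyapunov exponents, as in the Ledrappier--Young formula \cite{LY85}. Measures of maximal dimension may then fail to be unique \cite{BF11} or to have full dimension \cite{DS17}. Exponential mixing nevertheless persists.

\begin{cor}\label{cor-1}
Fix a chain on a mixing sofic shift $X$ and positive H\"older functions $g_1,\ldots,g_k$. The function $\mu\mapsto\sum_jh_\mu(\tau_j|\tau_{j+1})/\mu(g_j)$ attains its maximum on $\M(X,\sigma)$, and $\beta_\mu(n)$ decays exponentially for every maximizer $\mu$.
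\end{cor}

Families of factors which are not chains also arise naturally. For instance, the dimension of a hyperbolic measure is the sum of a stable and an unstable part \cite{BPS99}, and each part has its own filtration. We show that uniqueness does not depend on the chain structure. The specification properties and the class $V(\sigma)\supset\Ho$ are recalled in Sect.~\ref{S-2}.

\begin{thm}\label{thm-3}
Let $X$ satisfy weak specification and let $f\in V(\sigma)$. Let $\tau_i,\tau_i'$ $(1\le i\le m)$ be arbitrary factor maps from $X$ onto subshifts, and let $c_0>0$, $c_1,\ldots,c_m\ge0$. Then
\begin{equation}\label{e-F}
F(\mu)=\mu(f)+c_0h_\mu+\sum_{i=1}^mc_ih_\mu(\tau_i|\tau_i')
\end{equation}
has a unique maximizer in $\M(X,\sigma)$. It is ergodic, and it is weak Bernoulli if $X$ satisfies specification.
\end{thm}

For a chain we have $h_\mu=\sum_jh_\mu(\tau_j|\tau_{j+1})$. Hence \eqref{e-chain} has the form \eqref{e-F} with $c_0=\min_jb_j$, and Theorem \ref{thm-3} contains the uniqueness assertion of \cite[Theorem 1.1]{Fen11}. Our last result shows that in Theorem \ref{thm-1}(ii) one can neither obtain analyticity nor drop the chain condition.

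\begin{thm}\label{thm-4}
\begin{itemize}
\item[(i)] There are a factor map on a mixing subshift of finite type and a locally constant function $g$ such that, for all $a_1,a_2>0$, the function $t\mapsto P^{(a_1,a_2)}(tg)$ is not real analytic at $0$.
\item[(ii)] There are three factor maps $\tau_1,\tau_2,\tau_3$ on a mixing subshift of finite type such that $P(f)=\max_\mu\big(\mu(f)+h_\mu+3\sum_{l=1}^3h_\mu(\tau_l)\big)$ is not $C^\infty$ on $\Ho$ for any $\vartheta$.
\end{itemize}
\end{thm}

We turn to earlier work. Weighted equilibrium states were introduced by Barral and Feng \cite{BF12}, who showed that they are Gibbs and mixing for one-block maps between full shifts, and expressed multifractal spectra through the weighted pressure. For general chains, \cite{Fen11} gives a lower bound on $\liminf_n\mu(A\cap\sigma^{-n}B)$, but no rate of mixing. The weighted variational principle was extended to general systems in \cite{FH16,Tsu23}, and Feng's measure has recently been used to study critical Hausdorff measures \cite{FZ24,QW26}.

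When $k=2$, $X$ is of finite type and $f$ is locally constant, the projection of $\mu$ to $X_2$ is an equilibrium state for a product of non-negative matrices. Piraino \cite{Pir20} proved that primitive matrix equilibrium states are weak Bernoulli (see also \cite{Mor21}), and that they mix exponentially when the matrices are invertible, proximal and strongly irreducible. Hautec\oe ur \cite{Hau25} proved analyticity of the matrix pressure in the exponent under irreducibility and contractivity assumptions. The matrices coming from a factor map need not meet the hypotheses of these last two results. Moreover, the matrix description concerns only the projected measure, and it is not available for $k\ge3$. To our knowledge, both parts of Theorem \ref{thm-1} are new even for one general factor map on a subshift of finite type.

The main step in the proof of Theorem \ref{thm-1} is a cross-ratio estimate for the nested sums of \cite{BF12,Fen11}, in which distance is measured by the number of occurrences of a marker word (Proposition \ref{pro-dec}). This estimate passes from each level of the chain to the next. To obtain the markers we first modify the chain, without changing any entropy, by Yoo's decomposition theorem \cite{Yoo18}, which rests on the class degree of Allahbakhshi and Quas \cite{AQ13}. The markers play the role of the subrectangular products in Kaijser's work on filtering \cite{Kai75}, and the contraction argument is of Doeblin--Fortet type. Theorem \ref{thm-3} is proved by adapting Landau's entropy--energy argument against phase coexistence in one dimension (see \cite{SS81}). We do not know whether exponential mixing extends to non-sofic shifts with specification, or to families which are not chains.

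Sect.~\ref{S-2} fixes notation. Sect.~\ref{S-3} treats the variational problem on finite words, and Sect.~\ref{S-4} contains the proof of Theorem \ref{thm-3}. The cross-ratio estimate occupies Sect.~\ref{S-5}. Theorem \ref{thm-1} and Corollary \ref{cor-1} are proved in Sect.~\ref{S-6}, and Theorem \ref{thm-4} in Sect.~\ref{S-7}.

\section{Preliminaries about subshifts}\label{S-2}

We refer to \cite{LM95,Wal82} for the standard facts used below.

\subsection{Words, specification and recoding}
Write $\A^*$ for the set of finite words in an alphabet $\A$, including the empty word $\varepsilon$. A word is {\it legal} if it occurs in the subshift under discussion, and $\lan_n(X)$ is the set of legal words of length $n$. The subshift $X$ satisfies {\it weak specification} if there is $p$ such that any two legal words $I,J$ can be joined into a legal word $IKJ$ with $|K|\le p$. It satisfies {\it specification} if one can always take $|K|=p$. Mixing sofic shifts satisfy specification.

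A subshift of finite type is {\it one-step} if it is defined by forbidding words of length two. After passing to higher block presentations, a subshift of finite type becomes one-step, and finitely many factor maps on $X$, or all the maps of a chain, become one-block maps. None of our hypotheses is affected. One-block maps act on words, and we say that $y$ lies {\it above} its image.

Every invariant measure on a factor lifts to an invariant measure, and finite-to-one factor maps preserve the entropy of invariant measures. Every mixing sofic shift is a finite-to-one factor of a mixing subshift of finite type, namely its minimal right-resolving presentation.

\subsection{Class degree}
To each factor map on an irreducible subshift of finite type, \cite{AQ13} attaches a positive integer, its {\it class degree}, which is invariant under conjugacy. We need only the following two facts.

\begin{pro}\label{pro-class}
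Let $\tau:X\to Y$ be a factor map from an irreducible subshift of finite type onto a subshift.
\begin{itemize}
\item[(i)] {\rm(\cite{AQ13})} Suppose that $X$ is one-step and $\tau$ is one-block. Then $\tau$ has class degree one if and only if there are a legal word $B$ of $Y$, an interior position $i$ of $B$ and a letter $s$ of $X$ with the following property. For each legal word above $B$ there is a legal word above $B$ with the same first and last letters and with $s$ at position $i$.
\item[(ii)] {\rm(\cite{Yoo18})} There are factor maps $\tilde\tau:X\to\tilde Y$ of class degree one and $\varpi:\tilde Y\to Y$ finite-to-one, with $\tilde Y$ sofic, such that $\tau=\varpi\circ\tilde\tau$.
\end{itemize}
\end{pro}

By (i), the map from a mixing subshift of finite type to the one-point shift has class degree one.

\subsection{Some notation}
Put $S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$. The class $V(\sigma)$ consists of those $f\in C(X)$ for which $|S_nf(x)-S_nf(y)|$ is bounded, uniformly in $n$ and in $x,y$ with $x_{[0,n)}=y_{[0,n)}$. For $I\in\lan_n(X)$ fix $\hat I\in X$ with $\hat I_{[0,n)}=I$, and set
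$$f(I)=S_nf(\hat I).$$
If $X$ is a one-step subshift of finite type, we let the part of $\hat I$ to the left of $I$ depend only on the first letter of $I$, and the part to the right only on the last letter.

Shannon entropy is denoted by $H$. For probability measures we write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$. Unless they have been fixed, the constants $C>0$ and $\rho\in(0,1)$ may change from line to line.

\section{Variational principles on finite words}\label{S-3}

We work under the hypotheses of Theorem \ref{thm-3}, with all factor maps one-block. For a random word $\xi\in\lan_n(X)$ define
$$F_n(\xi)=\E f(\xi)+c_0H(\xi)+\sum_{i=1}^mc_iH(\tau_i\xi\,|\,\tau_i'\xi).$$
This is a continuous function of the law of $\xi$. Let $M_n$ be its maximum. When $\xi$ is the word $x_{[0,n)}$ under an invariant measure $\mu$, we write $F_n(\mu)$ for $F_n(\xi)$ and $H_n(\mu)$ for $H(\xi)$.

Let $p$ be the gap in weak specification. For each pair of legal words $I,J$ fix $K,K'$ such that $|K|+|K'|=p$ and $I*J:=IKJK'$ is legal.

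\begin{lem}\label{lem-F}
There is a constant $C$ such that the following hold for all lengths.
\begin{itemize}
\item[(i)] If $\xi_1,\ldots,\xi_N\in\lan_n(X)$ are random words and $\iota$ is an independent uniform index, then
$F_n(\xi_\iota)\ge\frac1N\sum_{i}F_n(\xi_i)+c_0\big(\log N-H(\iota|\xi_\iota)\big)$.
\item[(ii)] If $\xi\xi'$ is legal, with $|\xi|=n$ and $|\xi'|=n'$, then $F_{n+n'}(\xi\xi')\le F_n(\xi)+F_{n'}(\xi')+C$.
\item[(iii)] For $\mu\in\M(X,\sigma)$ we have $F_n(\mu)/n\to F(\mu)$ and
$$F_n(\mu)-nF(\mu)\ge c_0(H_n(\mu)-nh_\mu)-C\ge-C.$$
\item[(iv)] If $\xi\in\lan_n(X)$ and $\xi'\in\lan_{n'}(X)$ are independent, then
$F_{n+n'+p}(\xi*\xi')\ge F_n(\xi)+F_{n'}(\xi')-C$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $H(\xi_\iota)=H(\xi_\iota|\iota)+\log N-H(\iota|\xi_\iota)$, because conditioning on $\iota$ does not increase the other entropies. Since $f\in V(\sigma)$, the quantities $f(IJ)-f(I)-f(J)$, $f(I*J)-f(I)-f(J)$ and $f(x_{[0,n)})-S_nf(x)$ are bounded. Conditional entropy is subadditive under splitting a word in two, which gives (ii). For invariant $\mu$, each entropy in $F_n(\mu)$ is thus a subadditive sequence, and so is at least $n$ times its growth rate. This gives (iii).

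For (iv), let $\tau$ be a one-block map. Once the pair $(K,K')$ is known, $\tau(\xi*\xi')$ and $(\tau\xi,\tau\xi')$ determine each other. That pair takes boundedly many values, so $H(\tau(\xi*\xi'))=H(\tau\xi)+H(\tau\xi')+O(1)$. Apply this to ${\rm id}$, $\tau_i\vee\tau_i'$ and $\tau_i'$.
\end{proof}

By (iii), $F(\mu)=\inf_n(F_n(\mu)+C)/n$. Hence the affine function $F$ is upper semi-continuous and attains its maximum $P$. The maximizers form a closed face of $\M(X,\sigma)$, which is therefore the closed convex hull of its ergodic elements.

\begin{pro}\label{pro-var}
\begin{itemize}
\item[(i)] $M_n=nP+O(1)$.
\item[(ii)] Let $\xi_n$ attain $M_n$, and let $\xi_n^\ell$ be its subword of length $\ell$ at an independent uniform position. Suppose that, along a subsequence and for each $\ell$, the law of $\xi_n^\ell$ tends to the $\ell$-block marginal of $\mu\in\M(X,\sigma)$. Then $F(\mu)=P$.
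\end{itemize}
\end{pro}

\begin{proof}
Lemma \ref{lem-F}(iii) gives $M_n\ge nP-C$. Next we use Misiurewicz's averaging argument. Cut $\xi_n$ into blocks of length $\ell$ and two shorter end pieces, in each of the $\ell$ possible ways. By Lemma \ref{lem-F}(ii) and then (i),
$$M_n\le\frac{n-\ell+1}{\ell}\big(F_\ell(\xi_n^\ell)+C\big)+O(\ell).$$
Along a subsequence as in (ii), it follows that $\limsup M_n/n\le(F_\ell(\mu)+C)/\ell$ for all $\ell$. Hence $\limsup M_n/n\le F(\mu)$, which proves (ii). Every subsequence has a further subsequence of this kind, so $M_n/n\to P$.

Finally, iterating Lemma \ref{lem-F}(iv) gives $M_{q(n+p)-p}\ge q(M_n-C)$. Divide by $q$ and let $q\to\infty$ to get $M_n\le(n+p)P+C$.
\end{proof}

For a chain of one-block maps and $\ba\in\U$ we have
$$F_n(\xi)=\E f(\xi)+\sum_{j=1}^kb_jH(\tau_j\xi\,|\,\tau_{j+1}\xi),$$
and the finite problem is solved by the nested sums of \cite{BF12,Fen11}. Let $\A_j$ be the alphabet of $X_j$, and set $b_{k+1}=1$. Define functions on legal words by
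\begin{equation}\label{e-phi}
\phi_1(x)=e^{f(x)/b_1},\qquad\psi_{j+1}(z)=\sum_{\pi_jy=z}\phi_j(y),\qquad\phi_{j+1}=\psi_{j+1}^{\,b_j/b_{j+1}}.
\end{equation}
They take the value $1$ at $\varepsilon$, and we set them equal to $0$ on illegal words. Let $Z_n$ be the value of $\phi_{k+1}$ on the only word of length $n$. Put
$$Q_j(y|z)=\frac{\phi_j(y)}{\psi_{j+1}(z)}\quad(\pi_jy=z),\qquad p_n(x)=\prod_{j=1}^kQ_j(\tau_jx|\tau_{j+1}x).$$
Then $p_n$ is a probability on $\lan_n(X)$, under which the law of $\tau_jx$ given $\tau_{j+1}x$ is $Q_j$.

\begin{lem}\label{lem-nest}
For a chain, $M_n=\log Z_n$, and this value is attained by $p_n$.
\end{lem}

\begin{proof}
By Jensen's inequality,
$$b_j\E\log\phi_j(\tau_j\xi)+b_jH(\tau_j\xi|\tau_{j+1}\xi)\le b_j\E\log\psi_{j+1}(\tau_{j+1}\xi)=b_{j+1}\E\log\phi_{j+1}(\tau_{j+1}\xi),$$
with equality when the conditional law is $Q_j$. Sum over $j$.
\end{proof}

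\section{Uniqueness of weighted equilibrium states: arbitrary families}\label{S-4}

The idea is that switching from one maximizer to another has bounded cost, while the freedom to choose the place of the switch yields unbounded entropy.

\begin{proof}[Proof of Theorem \ref{thm-3}]
Suppose that $\mu\ne\nu$ are ergodic maximizers, and pick a word $W$ whose cylinder has different measures under $\mu$ and $\nu$. Fix $N$, let $L$ be large, and put $n=(N+1)L+p$. For $1\le i\le N$ let $\zeta_i=\xi*\xi'$, where $\xi$ is a word of length $iL$ sampled from $\mu$, and $\xi'$ is an independent word of length $(N+1-i)L$ sampled from $\nu$. By Lemma \ref{lem-F}(iii) and (iv), $F_n(\zeta_i)\ge nP-C$. For a uniform index $\iota$, Lemma \ref{lem-F}(i) and Proposition \ref{pro-var}(i) now give
\begin{equation}\label{e-landau}
c_0\big(\log N-H(\iota|\zeta_\iota)\big)\le C,
\end{equation}
with $C$ independent of $N$ and $L$.

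Among the first $N+1$ consecutive blocks of length $L$ in $\zeta_\iota$, count those in which the frequency of $W$ is nearer to its $\mu$-value than to its $\nu$-value. The connecting words change these frequencies only by $O(1/L)$. By the ergodic theorem, the count equals $\iota$ with probability tending to $1$ as $L\to\infty$. Hence $H(\iota|\zeta_\iota)\to0$, which contradicts \eqref{e-landau} for large $N$. So there is exactly one maximizer $\mu$, and it is ergodic.

Now assume specification. For $q\ge1$, the system $(X,\sigma^q)$ is a subshift with specification over the alphabet $\lan_q(X)$, and $S_qf\in V(\sigma^q)$. The functional \eqref{e-F} for these data takes the value $qF(\frac1q\sum_{i<q}\eta\circ\sigma^{-i})$ at a $\sigma^q$-invariant measure $\eta$. Thus $\mu$ maximizes it, and by the first part $\mu$ is ergodic for $\sigma^q$.

By Lemma \ref{lem-F}(iii) and Proposition \ref{pro-var}(i), $H_n(\mu)=nh_\mu+O(1)$. Hence the mutual information $2H_n(\mu)-H_{2n}(\mu)$ between $x_{(-n,0]}$ and $x_{[1,n]}$ is bounded. The joint law of past and future is therefore absolutely continuous with respect to the product of its marginals, and so $\beta_\mu(1)<1$.

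We apply a theorem of Berbee \cite{Ber86} (see also \cite[Sect.~4]{Bra05}; a related dichotomy is used in \cite{Pir20}). It states that if an ergodic process has $\lim_n\beta(n)<1$, then this limit equals $1-1/q$ for some integer $q\ge1$, and the two-sided tail $\sigma$-field consists of $q$ atoms of measure $1/q$. The shift permutes these atoms. Since all powers of $\sigma$ are ergodic, $q=1$, and $\mu$ is weak Bernoulli.
\end{proof}

\section{Decoupling for the nested sums}\label{S-5}

Throughout this section the chain satisfies the following condition.
\begin{itemize}
\item[(A)] $X$ is a mixing one-step subshift of finite type, all $\pi_j$ are one-block maps, and $\tau_2,\ldots,\tau_{k+1}$ have class degree one.
\end{itemize}
Fix $L>1$, and assume that $\|f\|_\vartheta\le L$ and $1/L\le b_j\le L$ for all $j$. {\it All constants and marker words constructed below depend only on the chain, $\vartheta$ and $L$.}

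For a non-empty word $W$, let $N_W(J)$ be the largest number of pairwise disjoint occurrences of $W$ in $J$. Clearly $N_W(JJ')\ge N_W(J)+N_W(J')$.

\begin{de}
The word $W$ {\it decouples} $\phi:\A^*\to[0,\infty)$, with constants $C\ge1$ and $\rho\in(0,1)$, if
\begin{equation}\label{e-D}
\phi(IJK)\,\phi(I'JK')\le\exp\big(C\rho^{N_W(J)}\big)\,\phi(IJK')\,\phi(I'JK)
\end{equation}
for all $I,I',J,K,K'\in\A^*$ with $N_W(J)\ge1$.
\end{de}

When $y$ lies above $IJK$, we write $y=y_Iy_Jy_K$ for the corresponding splitting. This section is devoted to the following proposition.

\begin{pro}\label{pro-dec}
There are legal words $W_j$ of $X_j$ $(1\le j\le k+1)$ and constants $C>0$ and $\rho,\kappa\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $W_j$ decouples $\phi_j$.
\item[(ii)] Let $j\le k$, let $IJK$ be legal in $X_{j+1}$, and let $y$ have law $Q_j(\cdot|IJK)$. Then for $0<\lambda<1$,
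$$\E\,\lambda^{N_{W_j}(y_J)}\le(1-\kappa+\kappa\lambda)^{N_{W_{j+1}}(J)}.$$
\item[(iii)] In the same situation, the conditional law of $y_I$ given $y_K$ is within distance $C\rho^{N_{W_{j+1}}(J)}$ of the law of $y_I$ under $Q_j(\cdot|IJ)$. The same bound holds between the conditional law of $y_K$ given $y_I$ and the law of $y_K$ under $Q_j(\cdot|JK)$.
\end{itemize}
\end{pro}

The class degree enters only through the next lemma.

\begin{lem}\label{lem-route}
Let $j\le k$, and let $U$ be legal in $X$. There are $\kappa\in(0,1)$ and a legal word $W'=W^-\tau_{j+1}(U)W^+$ of $X_{j+1}$ with the following property. Call a word $w\in\A_j^*$ above $W'$ \emph{marked} if its part above the displayed $\tau_{j+1}(U)$ equals $\tau_j(U)$. Then
\begin{equation}\label{e-R}
\sum_{w\ {\rm marked}}\phi_j(ywv)\ge\kappa\sum_{\pi_jw=W'}\phi_j(ywv)\qquad\text{for all }y,v\in\A_j^*.
\end{equation}
\end{lem}

\begin{proof}
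Take $B,i,s$ from Proposition \ref{pro-class}(i) for the map $\tau_{j+1}$, and a legal word $V$ above $B$ with $s$ at position $i$. Choose a legal word $E=VV'UV''V$, and put $W'=\tau_{j+1}(E)$. Let $\mathcal S$ be the set of legal words of $X$ above $W'$ that contain $U$ at the same place as $E$ does.

Let $w$ be any legal word of $X$ above $W'$. Its first $|B|$ letters and its last $|B|$ letters form words above $B$. Replace each of these by a legal word above $B$ with the same end letters and with $s$ at position $i$. Then replace the stretch between the two letters $s$ by the corresponding stretch of $E$. Since $X$ is one-step, we obtain $w^*\in\mathcal S$ with the same first and last letters as $w$. If $ywv$ is legal, so is $yw^*v$. The points attached to these two words agree outside a window of length $|W'|$, so $|f(ywv)-f(yw^*v)|\le C$.

This proves the case $l=1$ of the following claim: for $1\le l\le j$ and $y,w,v\in\A_l^*$ with $w$ above $W'$,
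$$\phi_l(ywv)\le C_l\max_{w^*\in\mathcal S}\phi_l\big(y\,\tau_l(w^*)\,v\big).$$
Assume the claim for some $l<j$. Bound the maximum by the sum over $\mathcal S$, and sum over all $y,w,v$ above given words $y',w',v'\in\A_{l+1}^*$. There are boundedly many $w$ and $w^*$, so
$$\psi_{l+1}(y'w'v')\le C\max_{w^*\in\mathcal S}\psi_{l+1}\big(y'\tau_{l+1}(w^*)v'\big).$$
Raising this to the power $b_l/b_{l+1}$ gives the claim for $l+1$. The words $\tau_j(w^*)$ are marked, so the case $l=j$ implies \eqref{e-R}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-dec}]
Let $W_1$ be any legal letter. Suppose that $J\ne\varepsilon$ and that $IJK$, $I'JK'$ are legal in $X$. Then so are $IJK'$ and $I'JK$, and
$$|f(IJK)+f(I'JK')-f(IJK')-f(I'JK)|\le C\vartheta^{|J|/2}.$$
To see this, split each Birkhoff sum at the middle of $J$. On the left, pair the terms of words with the same beginning. On the right, pair those of words with the same ending. Thus $W_1$ decouples $\phi_1$.

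Now let $j\le k$, and suppose that $W=W_j$ decouples $\phi=\phi_j$ with constants $C_0,\rho_0$. Write $\pi=\pi_j$ and $\psi=\psi_{j+1}$. Choose a legal word $U$ of $X$ such that $u=\tau_j(U)$ satisfies
\begin{equation}\label{e-M}
4C_0\rho_0^{N_W(u)}\le1/2.
\end{equation}
Take $W'$ and $\kappa$ from Lemma \ref{lem-route}, and set $W_{j+1}=W'$. We prove (ii) and (iii) for $j$, and (i) for $j+1$.

\smallskip
{\it Step 1. Boundary conditions.} For a legal word $I$ of $X_{j+1}$ and $v\in\A_j^*$, put
$$G_I(v)=\sum_{\pi y=I}\phi(yv),\qquad D_I=\{v:G_I(v)>0\}.$$
For $v\in D_I$, let $Q_I^v(y)=\phi(yv)/G_I(v)$, a probability on the words above $I$. Note that $\varepsilon\in D_I$ and $Q_I^\varepsilon=Q_j(\cdot|I)$.

Write $v\sim_Nv'$ if $v$ and $v'$ have a common prefix containing $N\ge1$ disjoint copies of $W$. In that case \eqref{e-D} gives $\phi(yv)\phi(y'v')\le\exp(C_0\rho_0^N)\phi(yv')\phi(y'v)$. Sum over $y'$ above $I$. For $v\sim_Nv'$ in $D_I$ we find that $Q_I^v$ and $Q_I^{v'}$ have the same support, and that
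\begin{equation}\label{e-TV}
\|Q_I^v-Q_I^{v'}\|\le C_0\rho_0^N.
\end{equation}

By \eqref{e-R}, under $Q^v_I$ the word above any occurrence of $W'$ in $I$ is marked with probability at least $\kappa$, conditionally on all the other letters. A marked word contains $W$. Applying this successively to disjoint occurrences of $W'$ in a subword $J$ of $I$, we get
\begin{equation}\label{e-count}
\E_{Q_I^v}\,\lambda^{N_W(y_J)}\le(1-\kappa+\kappa\lambda)^{N_{W'}(J)}\qquad(0<\lambda<1).
\end{equation}
This contains (ii).

\smallskip
{\it Step 2. Contraction.} For a bounded function $R$ on $D_I$, let $\osc R=\sup R-\inf R$. Let $[R]$ be the least constant such that $|R(v)-R(v')|\le[R]\rho_0^N$ whenever $v\sim_Nv'$ in $D_I$. Put
$$\|R\|_*=\max\{\osc R,\ [R]/(4C_0)\}.$$
For legal $IJ$, define a function on $D_{IJ}$ by
$$\T_{I,J}R(v)=\sum_{\pi y=IJ}Q_{IJ}^v(y)\,R(y_Jv),$$
omitting terms of probability zero. Under $Q^v_{IJ}$ the conditional law of $y_I$ given $y_J$ is $Q_I^{y_Jv}$. Consequently $\T_{I,JJ'}=\T_{IJ,J'}\T_{I,J}$. We claim that
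\begin{equation}\label{e-contr}
\osc\T_{I,J}R\le C\rho^{N_{W'}(J)}\|R\|_*.
\end{equation}

Clearly $\osc\T_{I,J}R\le\osc R$. If $v\sim_Nv'$, then $y_Jv\sim_{N+N_W(y_J)}y_Jv'$. Hence \eqref{e-TV} and \eqref{e-count} give
\begin{equation}\label{e-LY}
[\T_{I,J}R]\le C_0\osc R+(1-\kappa+\kappa\rho_0)^{N_{W'}(J)}[R].
\end{equation}
In particular $\|\T_{I,J}R\|_*\le\frac54\|R\|_*$.

Suppose next that $I$ ends with $W^-$ and $J$ begins with $\tau_{j+1}(U)W^+$. Then each $Q_{IJ}^v$ gives mass at least $\kappa$ to the words for which $y_J$ begins with $u$. On words beginning with $u$, the values of $R$ differ by at most $\rho_0^{N_W(u)}[R]$. By \eqref{e-M},
\begin{equation}\label{e-Doe}
\osc\T_{I,J}R\le(1-\kappa)\osc R+\kappa\rho_0^{N_W(u)}[R]\le(1-\kappa/2)\|R\|_*.
\end{equation}
Fix $N_0$ with $(1-\kappa+\kappa\rho_0)^{N_0}\le1/4$. If in addition $N_{W'}(J)\ge N_0$, then \eqref{e-LY} and \eqref{e-Doe} yield
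\begin{equation}\label{e-step}
\|\T_{I,J}R\|_*\le(1-\kappa/2)\|R\|_*.
\end{equation}

For general $J$, list $N_{W'}(J)$ disjoint occurrences of $W'$ from left to right. Cut $J$ just after $W^-$ in the occurrences numbered $1,\ 1+(N_0+1),\ 1+2(N_0+1),\ldots$. The first piece multiplies $\|\cdot\|_*$ by at most $5/4$. Each piece between two cuts satisfies \eqref{e-step}, and the last piece does not increase the oscillation. This proves \eqref{e-contr}.

\smallskip
{\it Step 3. Proof of (iii).} Let $\mathcal B$ be a set of words above $I$, and put $R(v)=Q_I^v(\mathcal B)$. Then $\|R\|_*\le1$ by \eqref{e-TV}, and $\T_{I,J}R(v)=Q_{IJ}^v(y_I\in\mathcal B)$. Comparing $v=y_K$ with $v=\varepsilon$ in \eqref{e-contr} gives the first assertion. Only \eqref{e-D}, \eqref{e-R} and \eqref{e-M} have been used, and these are preserved when all words are reversed. The second assertion follows.

\smallskip
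{\it Step 4. $W'$ decouples $\psi$.} Let $IJK$ and $I'JK'$ be legal in $X_{j+1}$, with $N=N_{W'}(J)\ge1$. Write $J=J_1J_2$, where $J_1$ is the shortest prefix ending with $W'$. Then $N_{W'}(J_2)\ge N-1$. Put $S=IJ_1$ and $S'=I'J_1$.

Let $G^*_S(v)$ be the part of the sum $G_S(v)$ in which the word above the final $W'$ is marked, and define $G^*_{S'}$ likewise. By \eqref{e-R}, $\kappa G\le G^*\le G$. The terms of $G_S^*(v)$ and $G_{S'}^*(v')$ have the forms $\phi(yuwv)$ and $\phi(y'uw'v')$, where $w$ and $w'$ both range over the words above $W^+$. By \eqref{e-D},
$$\phi(yuwv)\,\phi(y'uw'v')\le e^{C_0}\phi(yuw'v')\,\phi(y'uwv).$$
Summing over $y,y',w,w'$, we obtain
$$G_S(v)G_{S'}(v')\le C_1G_S(v')G_{S'}(v)\quad\text{for all }v,v',\qquad C_1=e^{C_0}\kappa^{-2}.$$
Hence $D_S=D_{S'}$, and on this set $R=G_{S'}/G_S$ satisfies $\sup R\le C_1\inf R$. Summing \eqref{e-D} also shows that $R(v)\le\exp(C_0\rho_0^{n})R(v')$ when $v\sim_{n}v'$. Therefore $[R]\le C_0\sup R$, and $\|R\|_*\le C_1\inf R$.

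Since $G_{IJ}(v)=\sum_{\pi y=J_2}G_S(yv)$, and similarly for $I'$, we have $D_{IJ}=D_{I'J}$ and
$$\T_{S,J_2}R=G_{I'J}/G_{IJ}.$$
This function is at least $\inf R$. By \eqref{e-contr}, the ratio of its supremum to its infimum is at most $1+C\rho^N$.

Finally, $\psi(IJK)=\sum_{\pi v=K}G_{IJ}(v)$, and likewise for the other three words. So all four values are positive, and both $\psi(I'JK)/\psi(IJK)$ and $\psi(I'JK')/\psi(IJK')$ are averages of $G_{I'J}/G_{IJ}$. This gives \eqref{e-D} for $\psi$, and hence for its power $\phi_{j+1}$. The induction is complete.
\end{proof}

\section{Exponential mixing and smoothness: chains}\label{S-6}

We keep the assumptions of Sect.~\ref{S-5} for the next two propositions. For an integer interval $[l,r]$, let $\Law_{[l,r]}$ denote laws computed when $x_{[l,r]}$ is distributed according to $p_{r-l+1}$. Put $y^j=\tau_jx$.

\begin{pro}\label{pro-mix}
Let $1\le j\le k+1$, $s<t$, $l,l'\le s$ and $r,r'\ge t$. Then
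\begin{equation}\label{e-mix}
\big\|\Law_{[l,r]}(y^j_{[l,s]},y^j_{[t,r]})-\Law_{[l,r']}(y^j_{[l,s]})\otimes\Law_{[l',r]}(y^j_{[t,r]})\big\|\le C\rho^{t-s}.
\end{equation}
\end{pro}

\begin{proof}
For each $\lambda\in(0,1)$ there are $C,\rho$ such that, for every subinterval $\Delta$ of any $[l,r]$,
\begin{equation}\label{e-many}
\E\,\lambda^{N_{W_j}(y^j_\Delta)}\le C\rho^{|\Delta|}.
\end{equation}
Indeed, for $j=k+1$ the exponent is $\lfloor|\Delta|/|W_{k+1}|\rfloor$. The other cases follow by downward induction from Proposition \ref{pro-dec}(ii).

We prove \eqref{e-mix} by downward induction too, the case $j=k+1$ being trivial. Write $y=y^j$ and $z=y^{j+1}$. We may assume that $t-s\ge3$. Choose $s<s'<t'<t$ with all three gaps at least $\lfloor(t-s)/3\rfloor$. Let $K^-(z_{[l,s']})$ be the law of $y_{[l,s]}$ under $Q_j(\cdot|z_{[l,s']})$. Let $K^+(z_{[t',r]})$ be the law of $y_{[t,r]}$ under $Q_j(\cdot|z_{[t',r]})$.

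Work first on $[l,r]$. By Proposition \ref{pro-dec}(iii), the law of $y_{[l,s]}$ given $z$ and $y_{(s',r]}$ is within $C\rho^{N_{W_{j+1}}(z_{(s,s']})}$ of $K^-(z_{[l,s']})$. Likewise, the law of $y_{[t,r]}$ given $z$ is within $C\rho^{N_{W_{j+1}}(z_{[t',t)})}$ of $K^+(z_{[t',r]})$. Average over $z$ and use \eqref{e-many}. Up to an error $C\rho^{t-s}$, the first measure in \eqref{e-mix} is then the image of $\Law_{[l,r]}(z_{[l,s']},z_{[t',r]})$ under the Markov kernel $K^-\otimes K^+$.

The same estimates apply on $[l,r']$ and on $[l',r]$. Up to an error of the same size, the second measure in \eqref{e-mix} is thus the image of
$$\Law_{[l,r']}(z_{[l,s']})\otimes\Law_{[l',r]}(z_{[t',r]})$$
under the same kernel. Markov kernels do not increase total variation distance. Hence \eqref{e-mix} follows from its case $j+1$, applied with $s',t'$.
\end{proof}

\begin{pro}\label{pro-smooth}
Under {\rm(A)}, both conclusions of Theorem \ref{thm-1} hold.
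\end{pro}

\begin{proof}
(i) Uniqueness follows from Theorem \ref{thm-3}. Take marginals in \eqref{e-mix} with $j=1$. They show that the law of $x$ on a fixed finite interval converges as $l\to-\infty$ and $r\to\infty$. The family $\Law_{[l,r]}$ is translation covariant, so the limits define a measure $\mu\in\M(X,\sigma)$. Passing to the limit in \eqref{e-mix} gives $\beta_\mu(n)\le C\rho^n$. By Lemma \ref{lem-nest} and Proposition \ref{pro-var}(ii), $\mu$ is the weighted equilibrium state.

A H\"older function is uniformly within $C\rho^n$ of a function of the coordinates $x_i$ with $|i|\le n/3$. Exponential decay of correlations follows from this and the bound on $\beta_\mu$. The central limit theorem holds for every bounded function of a stationary sequence whose strong mixing coefficients are summable, provided that the $L^1$ errors in approximating the function by functions of $x_{[-n,n]}$ are summable \cite[Theorem 18.6.3]{IL71}. Both conditions hold here.

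(ii) Put $d_n=\log Z_{n+2}-2\log Z_{n+1}+\log Z_n$. Apply \eqref{e-D} to $\phi_{k+1}$, with $|J|=n$ and outer words of lengths $0$ and $1$. This gives $|d_n|\le C\rho^n$, uniformly for $\|f\|_\vartheta\le L$ and $1/L\le b_j\le L$. Since $\frac1n\log Z_n\to P^\ba(f)$,
\begin{equation}\label{e-series}
P^\ba(f)=\log Z_2-\log Z_1+\sum_{n\ge1}d_n.
\end{equation}

Each $\log Z_n$ is a real analytic function of $(f,b_1,\ldots,b_k)$. We estimate its complex extension. The functions $U_j=b_j\log\phi_j$ on $\lan_n(X_j)$ are $O(n)$, and they satisfy
$$U_1(x)=f(x),\qquad U_{j+1}(z)=b_j\log\sum_{\pi_jy=z}e^{U_j(y)/b_j},\qquad U_{k+1}=\log Z_n.$$
Move the parameters by $\zeta v$, where $v$ is a real unit vector and $\zeta\in\mathbb C$ satisfies $|\zeta|\le\delta/n$. Then $U_1$ changes by $O(\delta)$. If $U_j$ changes by $O(\delta)$, so does $U_j/b_j$. The sum of positive terms above is then multiplied by $1+O(\delta)$. For small $\delta$, it follows that $U_{j+1}$ extends holomorphically and changes by $O(\delta)$.

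Thus, for some fixed $\delta>0$, the function $\zeta\mapsto d_n$ is holomorphic and bounded by $C$ on the disc $|\zeta|\le\delta/n$. It is bounded by $C\rho^n$ on the real diameter (enlarge $L$ if necessary). The two-constants theorem in each half-disc gives $|d_n|\le C\rho^{\omega n}$ for $|\zeta|\le\delta/(2n)$, with an absolute constant $\omega>0$. By Cauchy's estimate and polarization,
$$\|D^qd_n\|\le Cq!\,(2en/\delta)^q\rho^{\omega n}.$$
Since $\sum_nn^q\rho^{\omega n}\le C^{q+1}q!$, the series \eqref{e-series} may be differentiated term by term, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We reduce to (A). First replace $X$ by a finite-to-one extension which is a mixing subshift of finite type, and pull back $f$ and $\tau_2,\ldots,\tau_{k+1}$. The value of \eqref{e-chain} at a measure on the extension equals its value at the image measure. So the pressure is unchanged, and the unique maximizer is mapped to the unique maximizer. Pull-back by a sliding block code is a bounded linear map between the spaces $\Ho$, and push-forward preserves exponential decay of $\beta(n)$. We may therefore assume that $X$ is of finite type.

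Next put $\tilde\tau_{k+1}=\tau_{k+1}$. For $j=k,\ldots,2$ in turn, apply Proposition \ref{pro-class}(ii) to write
$$\tau_j\vee\tilde\tau_{j+1}=\varpi_j\circ\tilde\tau_j,$$
with $\tilde\tau_j$ of class degree one and $\varpi_j$ finite-to-one. Set $\tilde\tau_1={\rm id}$. Each $\tilde\tau_{j+1}$ factors through $\tilde\tau_j$, so these maps form a chain.

The induced map $\tilde\tau_j(X)\to X_j$ is finite-to-one. Indeed, if this holds for $j+1$, then the projection $(\tau_j\vee\tilde\tau_{j+1})(X)\to X_j$ is finite-to-one, and so is its composition with $\varpi_j$. Hence $h_\mu(\tilde\tau_j)=h_\mu(\tau_j)$ for all $\mu$, and the new chain defines the same functional \eqref{e-chain}. After higher block recoding it satisfies (A), and Proposition \ref{pro-smooth} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
The conditional entropies are non-negative and upper semi-continuous, so a maximizer $\mu$ exists. They are also affine. Put
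$$b_j=\frac1{\mu(g_j)},\qquad f=-\sum_{j=1}^k\frac{h_\mu(\tau_j|\tau_{j+1})}{\mu(g_j)^2}\,g_j,$$
and let $F$ be the corresponding functional \eqref{e-chain}. For $\eta\in\M(X,\sigma)$, the derivative of the given function along $(1-s)\mu+s\eta$ at $s=0$ equals $F(\eta)-F(\mu)$. This derivative is at most $0$. So $\mu$ is a weighted equilibrium state of a H\"older function, and Theorem \ref{thm-1} applies.
\end{proof}

\section{Two examples}\label{S-7}

In the first example, complex zeros of the fibre sums accumulate on the real axis. This is the mechanism of Griffiths singularities \cite{Gri69}. Han and Marcus \cite{HM06} found a failure of analyticity for the entropy rate of hidden Markov chains.

\begin{proof}[Proof of Theorem \ref{thm-4}(i)]
Let $X=\{x\in\{0,1,-1\}^\Z:x_ix_{i+1}\ne-1\text{ for all }i\}$, $\pi(x)=(|x_i|)_i$ and $g(x)=x_0$. Put $\theta=a_1/(a_1+a_2)\in(0,1)$ and $f=a_1tg$. In \eqref{e-phi}, $\phi_2(y)$ is the product of $(2\cosh nt)^\theta$ over the lengths $n$ of the maximal runs of ones in $y$. Thus
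$$\sum_y\phi_2(y)z^{|y|}=\frac{1+S}{1-z(1+S)},\qquad S=\sum_{n\ge1}z^n(2\cosh nt)^\theta.$$
The series $S$ tends to infinity as $z$ increases to $e^{-\theta|t|}$. By Lemma \ref{lem-nest} and Proposition \ref{pro-var}, $z(t)=\exp(-P^\ba(a_1tg)/b_2)$ is therefore the root of $z(1+S)=1$ in $(0,e^{-\theta|t|})$. With $\zeta(t)=z(t)e^{\theta t}$, this reads
\begin{equation}\label{e-ex}
\sum_{n\ge1}\zeta(t)^n(1+e^{-2nt})^\theta=\frac1{z(t)}-1\qquad(t\ge0).
\end{equation}

Suppose that $z$ is analytic at $0$. Then $z$ and $\zeta$ are holomorphic near a closed disc about $0$, on which $0<|\zeta|\le r<1$. Use the principal branch of the power, which is $\theta$-H\"older on the closed right half-plane. By analytic continuation and continuity, \eqref{e-ex} holds on the half of the disc where ${\rm Re}\,t\ge0$.

Let $t_0=i\pi/(2m)$ with $m$ large. Subtract \eqref{e-ex} at $t_0$ from \eqref{e-ex} at $t_0+s$, divide by $s^\theta$, and let $s\downarrow0$. The right side tends to $0$. On the left, the $n$-th term is $O(nr^n)$ uniformly in $s$. It tends to $\zeta(t_0)^n(2n)^\theta$ if $n$ is an odd multiple of $m$, and to $0$ otherwise. Hence
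$$\sum_{l\ge1\ {\rm odd}}l^\theta\zeta(t_0)^{lm}=0.$$
For large $m$ the first term is larger in modulus than the sum of the others, which is a contradiction.
\end{proof}

In the second example, the three factors amplify a perturbation exponentially along certain rare words.

\begin{proof}[Proof of Theorem \ref{thm-4}(ii)]
On the alphabet $\{\#,\mathtt a,\mathtt c,1,2,3\}$ consider the {\it excursions}
$$w(n,i,j)=\#\,\mathtt a^i\,j\,\mathtt c^{n-i},\qquad0\le i\le n,\quad j\in\{1,2,3\}.$$
The closure $X$ of the set of their bi-infinite concatenations is a mixing one-step subshift of finite type. The map $\tau_l$ records the positions of $\#$, together with one mark for each digit $j$. The mark is at the position of the digit if $j=l$, and one place to its left if $j\ne l$. Nothing else is recorded.

\smallskip
{\it Step 1. The equilibrium states.} For a positive function $p$ on excursions, put
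$$\mathcal Gp(w)=\log p(w)+3\sum_{l=1}^3\log\sum_{w':\,\tau_lw'=\tau_lw}p(w')\ \ge\ 10\log p(w).$$
Let $r=1/20$ and $p^0(w(n,i,j))=c\,2^{-n}r^i$, where $c$ makes $p^0$ a probability. The difference $\mathcal Gp^0-10\log p^0$ depends only on whether $i=0$ and whether $i=n$, that is, on the two neighbours of the digit. Hence there is a locally constant $f_0$ whose sum $f_0(w)$ along each excursion is $\mathcal Gp^0(w)$. Its values at the fixed points $\mathtt a^\infty$ and $\mathtt c^\infty$ are $10\log(r/2)$ and $10\log(1/2)$. Let $g$ be the indicator of the event that $x_0=\#$ and $x_1$ is a digit, and put $f_t=f_0+tg$.

For each $n$, the equation $\mathcal Gp=f_t$ on excursions of length $n+2$ has a unique positive solution $p^t$. Indeed, it is the critical point equation of
$$\sum_wp(w)f_t(w)+\sum_w\varphi(p(w))+3\sum_l\sum_y\varphi\big(p(\tau_l^{-1}y)\big),\qquad\varphi(s)=s-s\log s,$$
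which has negative definite Hessian and attains its maximum in the open positive orthant. The solution is smooth in $t$, is independent of $j$ by symmetry, and agrees with $p^0$ at $t=0$. Also $10\log p^t(w)\le f_t(w)$, so
\begin{equation}\label{e-up}
p^t\le Cp^0\qquad(|t|\le1).
\end{equation}
By \eqref{e-up} and dominated convergence, for small $t$ there is $\lambda(t)\in(-1,1)$ such that $\tilde p^t(w)=p^t(w)e^{-\lambda(t)|w|/10}$ is a probability. It has exponential tails, and $\mathcal G\tilde p^t(w)=f_t(w)-\lambda(t)|w|$.

Let $\eta$ be ergodic with $\eta([\#])>0$. The entropy of a stationary process is at most the cross entropy of its one-step marginal against any probability. Apply this to the excursion process and its three images, using $\tilde p^t$ and its images. The formulas of Abramov and Kac give
$$\eta(f_t)+h_\eta+3\sum_lh_\eta(\tau_l)\le\frac{\E[f_t(w)-\mathcal G\tilde p^t(w)]}{\E|w|}=\lambda(t).$$
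Equality holds for the measure $\mu_t$ whose excursions are independent with law $\tilde p^t$. The only other ergodic measures sit on the two fixed points, and they give smaller values. Thus $P(f_t)=\lambda(t)$, with maximizer $\mu_t$. In particular $|\lambda(t)|\le|t|$.

\smallskip
{\it Step 2. Amplification.} Fix $n$. For $0\le i\le n$ put $p_i=p^0(w(n,i,1))$ and $u_i=\frac{d}{dt}\big|_{t=0}\log p^t(w(n,i,1))$. With $p_{-1}=p_{n+1}=0$, define
$$q_i=p_i+2p_{i+1},\qquad v_i=(p_iu_i+2p_{i+1}u_{i+1})/q_i\qquad(-1\le i\le n).$$
Differentiating $\mathcal Gp^t=f_t$ gives
\begin{equation}\label{e-lin}
u_i+3v_i+6v_{i-1}=\mathbf 1_{\{i=0\}}\qquad(0\le i\le n).
\end{equation}
After the $i$-th equation is multiplied by $p_i$, the matrix of this system is that of the positive definite form $\sum p_iu_i^2+3\sum q_iv_i^2$. It is tridiagonal, and in the variables $\omega_i=(-1)^iu_i$ its off-diagonal entries are non-positive. A positive definite matrix with this sign pattern has a non-negative inverse. So $\omega_i\ge0$ for all $i$.

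The equation for $i=0$ now gives $\omega_0\ge1/10$. For $i\ge1$, the coefficient of $u_{i-1}$ in \eqref{e-lin} is $6/(1+2r)=60/11$, and that of $u_i$ is at most $4+12r/(1+2r)=50/11$. Hence $\omega_i\ge\frac65\omega_{i-1}$, and
\begin{equation}\label{e-amp}
|u_n|\ge\tfrac1{10}(6/5)^n.
\end{equation}

\smallskip
{\it Step 3. Failure of smoothness.} Suppose that $P$ is $C^\infty$ on $\Ho$. Then $\mu_t=DP(f_t)$. Put $w_n=w(n,n,1)$ and
$$\chi_n(t)=40^n\mu_t([w_n\#])=40^n\mu_t([\#])\,\tilde p^t(w_n).$$
The number $\chi_n(0)$ is positive and independent of $n$. For large $n$, \eqref{e-up} gives $0\le\chi_n\le C$ on $[0,1/n]$. Also $\chi_n'(0)/\chi_n(0)=u_n+O(n)$, so $|\chi_n'(0)|\ge C^{-1}(6/5)^n$ by \eqref{e-amp}. The indicator of $[w_n\#]$ has norm $O(\vartheta^{-n})$. Thus for each $q$ we have $|\chi_n^{(q)}|\le C_q(40/\vartheta)^n$ on a neighbourhood of $0$ independent of $n$.

Taylor's formula and the equivalence of norms on polynomials of degree less than $q$ give
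$$\delta|\chi_n'(0)|\le C_q\Big(\sup_{[0,\delta]}|\chi_n|+\delta^q\sup_{[0,\delta]}|\chi_n^{(q)}|\Big).$$
Take $\delta=(10/11)^n$, with $q$ so large that $(10/11)^q\le\vartheta/40$. The right side is then bounded in $n$, whereas the left side is at least $C^{-1}(12/11)^n$. This contradiction completes the proof.
\end{proof}

\end{document}
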